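\documentclass[journal,draftcls,onecolumn,12pt,twoside]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{longtable}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{example}{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\rank}{\mathrm{rank}}
\allowdisplaybreaks

\begin{document}
\title{Block Circular-Shift Codes and \\ Networks with Irrational Linear Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The linear capacity of a network is the supremum of the rates at which linear network coding (LNC) can deliver all messages. The routing capacity is known to be rational for every network, and it has been open whether coding capacities are rational too. In this work, we construct a network whose linear capacity over every field equals $2/(547-\sqrt5)$. The capacity is approached by circular-shift codes in which the shifted blocks have Fibonacci sizes, and the converse comes from an infinite family of rank inequalities. The same family shows that no finite list of linear rank inequalities in $19$ variables implies all the others, which answers a question of Dougherty, Freiling and Zeger. Finally, we construct a network whose capacity region under arbitrary, possibly nonlinear, codes has the extreme point $(1,\ldots,1,(\sqrt5-1)/2)$.
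\end{abstract}

\section{Introduction}
A network is a finite directed acyclic multigraph in which some nodes generate messages and some nodes, called receivers, demand them. In a $(k,n)$ code over a field $\F$, each message is a vector of $k$ symbols and each edge carries $n$ symbols. The code is a solution if all demands are met. The supremum of $k/n$ over all solutions is the \emph{coding capacity}. When the nodes may only apply linear maps, or may only forward symbols, the supremum is called the \emph{linear capacity} or the \emph{routing capacity}, respectively.

It was proved in \cite{Cannons} that the routing capacity of every network is rational and is attained. Coding is much less well behaved. The linear capacity can be smaller than the coding capacity \cite{DFZ05}, and it depends on the characteristic of $\F$ (see, e.g., \cite{Connelly}). Ref. \cite{DFZ06} gave a network whose coding capacity, equal to $1$, is not attained. Based on the infinitely many information inequalities of \cite{Matus}, it was shown in \cite{ChanGrant} that a capacity region need not be a polytope. Several related decision problems are undecidable \cite{Li}, \cite{KY}, \cite{Yashfe}. None of these results exhibits an irrational capacity, and to the best of our knowledge the rationality question raised by \cite{Cannons} has remained open for both linear and general codes.

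Upper bounds on the linear capacity come from \emph{linear rank inequalities}, that is, linear inequalities satisfied by the dimensions of the sums of any $N$ subspaces. Finitely many of them imply all the others when $N=4$ \cite{Hammer} and when $N=5$ \cite{DFZ09}. New inequalities appear for every larger $N$ \cite{DFZ09}, \cite{Kinser}, and Ref. \cite{DFZ09} asked whether a finite list suffices for each fixed $N$.

Our codes resemble those in the treatment of circular-shift linear network coding (LNC) by Sun, Tang, Li, Yang and Long \cite{Sun}. They write a code with an indeterminate in its local encoding kernels, and substitute an $L\times L$ cyclic permutation matrix for it. The rank of the resulting code is a sum of the ranks of $L$ component codes, and a source encoding matrix removes the components that fail. By letting $L$ grow, they prove that the capacity of every multicast network can be approached, even where circular-shift LNC cannot attain it.

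In the present paper, the $L$ shifted positions hold blocks of \emph{unequal} sizes. The counterparts of the cyclic permutation matrix are \emph{block circular-shift matrices}
\begin{equation}\label{eq:shift}
\setlength{\arraycolsep}{3pt}\renewcommand{\arraystretch}{0.8}
\X_i=\begin{bmatrix}
\mathbf 0&\cdots&\mathbf 0&\X_{i,L-1}\\
\X_{i,0}& & &\mathbf 0\\
 &\ddots& &\vdots\\
\mathbf 0& &\X_{i,L-2}&\mathbf 0
\end{bmatrix},
\end{equation}
where the blocks $\X_{i,j}$ are rectangular. The rank now splits according to position rather than eigenvalue, and exactly one component fails. The block sizes obey a linear recurrence, so the limiting rate is irrational. The main task is to design a network on which no other linear code does better. Throughout, write
\[
\tau=(3-\sqrt5)/2 .
\]
The results and the plan of the paper are as follows.
\begin{itemize}
\item Section II fixes the terminology. In Section III, we construct the block circular-shift matrices, and describe a system of decoding demands that they satisfy.
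\item In Section IV, we prove an infinite family of rank inequalities for this system. We deduce that an explicit network has linear capacity $1/(272+\tau)$ over every field. We also deduce that, for every $N\ge19$, no finite list of linear rank inequalities in $N$ variables implies all the others. This settles the rationality question for linear capacity, and the question of \cite{DFZ09}.
\item In Section V, we extend the converse to arbitrary codes on a second network. When all messages but one are sent at rate $1$, the largest rate of the remaining message is exactly $1-\tau=(\sqrt5-1)/2$. We do not decide whether the coding capacity with \emph{one common rate} for all messages can be irrational.
\end{itemize}

Several ingredients are classical. The counting behind the converse is that of Golod and Shafarevich \cite{GS}, and the recursion for the blocks is the reflection construction of \cite{BGP}. Encoding matrix equations by dependencies goes back to von Staudt (see, e.g., \cite{KPY}), and passing from dependencies to index coding follows \cite{ElR}, \cite{BKL}. Section V uses ideas from \cite{MMRV} and \cite{Padro}. The longer proofs and a list of notation are collected in the Appendix.

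\section{Preliminaries}
A \emph{polymatroid} on a finite set $Q$ is a real-valued, monotone and submodular function $h$ on the subsets of $Q$ with $h(\emptyset)=0$. Unions are written by juxtaposition, and
\[
h(A|B)=h(AB)-h(B),\qquad I(A;B|C)=h(A|C)-h(A|BC).
\]
The chain rules and all Shannon inequalities hold for polymatroids. We write $A\leftarrow B$ when $h(A|B)=0$.

A polymatroid is \emph{linear} if it is a finite nonnegative combination of functions $A\mapsto\dim\sum_{z\in A}W_z$, where the $W_z$ are subspaces of a finite-dimensional vector space. It is \emph{almost entropic} if it is a limit of joint entropy functions of finite random variables. The almost entropic polymatroids on $Q$ form a closed convex cone \cite{ZY}.

An element $w$ is a \emph{common information} of $A$ and $B$ if $w\leftarrow A$, $w\leftarrow B$ and $h(w)=I(A;B)$. In that case,
\begin{equation}\label{eq:ci}
h(A|w)=h(A|B).
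\end{equation}
A class of polymatroids is \emph{CI-closed} if, for every member $h$ and all subsets $A,B$ of its ground set, some member of the class extends $h$ by a common information of $A$ and $B$. The linear polymatroids form a CI-closed class, since $\sum_{z\in A}W_z$ can be intersected with $\sum_{z\in B}W_z$ in each term of the combination.

A \emph{dependency system} $\mathcal D$ on $Q$ is a list of formal statements $z\leftarrow J$ with $z\in Q$ and $J\subseteq Q\setminus\{z\}$. It defines the following index coding network $\mathcal N(\mathcal D)$.
\begin{itemize}
\item Each $z\in Q$ is a message, generated at its own source node. The only edge out of this node leads to a relay node for $z$.
\item There is one \emph{bottleneck} edge, and every relay node has an edge to its tail.
\item For each statement $z\leftarrow J$, there is a receiver that demands $z$. It has one edge from the head of the bottleneck, and one from the relay node of each message in $J$.
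\end{itemize}
For a subspace $K$ of $(\F^k)^Q$, denote by $h_K(A)$ the dimension of the projection of $K$ to the components in $A$. This is a linear polymatroid with $h_K(z)\le k$ and $h_K(Q)=\dim K$. We say that $K$ \emph{satisfies} $\mathcal D$ if $h_K$ does. Equivalently, for each $z\leftarrow J$ in $\mathcal D$, every vector of $K$ that vanishes on $J$ vanishes on $z$. The next lemma is standard.

\begin{lemma}\label{lem:kernel}
If $\mathcal N(\mathcal D)$ has a $(k,n)$ linear solution, then some subspace $K$ of $(\F^k)^Q$ with $\dim K\ge|Q|k-n$ satisfies $\mathcal D$. The converse holds when $n\ge k$.
\begin{proof}
Let $K$ be the kernel of the linear map carried by the bottleneck. If a vector of $K$ vanishes on $J$, then the receiver of $z\leftarrow J$ cannot distinguish it from the zero vector, so it vanishes on $z$. Conversely, send on the bottleneck a linear map with kernel $K$, and forward the data unchanged on all other edges.
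\end{proof}
\end{lemma}

The Fibonacci numbers are $F_0=0$, $F_1=1$, $F_2=1$, and so on. We shall use
\begin{equation}\label{eq:fib}
F_{2j+2}=3F_{2j}-F_{2j-2},\qquad \sum\nolimits_{j=1}^{L}F_{2j}=F_{2L+1}-1,
\end{equation}
as well as the limits $F_{j-2}/F_j\to\tau$ and $F_{j-1}/F_j\to1-\tau$.

\section{Block Circular-Shift Codes}
\subsection{Construction of the Shift Matrices}
Fix a field $\F$ and an integer $L\ge2$. For $0\le j\le L$, put $m_j=F_{2(L-j)}$, so that $m_{L-1}=1$ and $m_L=0$. Set
\[
k_L=m_0+\cdots+m_{L-1}=F_{2L+1}-1,
\]
and split the space of column vectors $\F^{k_L}$ as $V_0\oplus\cdots\oplus V_{L-1}$ with $\dim V_j=m_j$. The block $\X_{i,j}$ in (\ref{eq:shift}) maps $V_j$ to $V_{j+1}$, with indices taken modulo $L$. Given three such matrices, write
\[
\mathbf A=\begin{bmatrix}\X_1\\ \X_2\\ \X_3\end{bmatrix},\qquad \mathbf B=[\X_1~~\X_2~~\X_3].
\]
Define $\mathbf A_j$ and $\mathbf B_j$ in the same way from $\X_{1,j},\X_{2,j},\X_{3,j}$. After a permutation of rows and columns, $\mathbf A$ is the direct sum of the $\mathbf A_j$, and $\mathbf B$ is the direct sum of the $\mathbf B_j$. Hence
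\begin{equation}\label{eq:ranksum}
\rank(\mathbf A)=\sum\nolimits_{j=0}^{L-1}\rank(\mathbf A_j),\qquad
\rank(\mathbf B)=\sum\nolimits_{j=0}^{L-1}\rank(\mathbf B_j).
\end{equation}
This plays the role of the rank formula in \cite[Theorem 1]{Sun}.

\begin{theorem}\label{thm:shift}
There are block circular-shift matrices $\X_1,\X_2,\X_3$ of size $k_L$ such that
\begin{enumerate}
\item $\X_1^2+\X_2^2+\X_3^2=\mathbf 0$;
\item the kernel of $\mathbf A$ is the one-dimensional space $V_{L-1}$;
\item the image of $\mathbf B$ lies in $V_1\oplus\cdots\oplus V_{L-1}$, so $\rank(\mathbf B)\le F_{2L-1}-1$.
\end{enumerate}
\begin{proof}
Set $\X_{i,L-1}=\mathbf 0$ for all $i$, which gives 3). For $j=L-2,\ldots,0$ in turn, suppose that $\mathbf B_{j+1}$ has been defined. It has $3m_{j+1}$ columns and rank at most $m_{j+2}$. By (\ref{eq:fib}), its kernel has dimension at least $3m_{j+1}-m_{j+2}=m_j$. Choose a $3m_{j+1}\times m_j$ matrix $\mathbf A_j$ of rank $m_j$ with $\mathbf B_{j+1}\mathbf A_j=\mathbf 0$. This defines $\X_{1,j},\X_{2,j},\X_{3,j}$.

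The matrix $\sum_i\X_i^2$ acts on $V_j$ as $\mathbf B_{j+1}\mathbf A_j$ for $j\le L-2$, and as zero on $V_{L-1}$, which gives 1). By (\ref{eq:ranksum}), $\rank(\mathbf A)=k_L-1$, which gives 2).
\end{proof}
\end{theorem}

\begin{example}
Let $L=3$, so that $(m_0,m_1,m_2)=(8,3,1)$ and $k_3=12$. Take $V_0$ to be the space of $3\times3$ matrices of trace zero, $V_1=\F^3$, and $V_2=\F$. Let $\X_i$ send a matrix to its $i^{th}$ row, a vector to its $i^{th}$ entry, and a scalar to zero. Then $\sum_i\X_i^2$ sends a matrix to its trace, so it vanishes. Here $\rank(\mathbf A)=11$ and $\rank(\mathbf B)=4$. \hfill$\blacksquare$
\end{example}

\subsection{A Code Template and Its Dependencies}
Let $\mathcal Z$ be the set of the $19$ symbols
\[
s_j,~a_j~~(0\le j\le3),\qquad b_i,~p_i,~r_i~~(1\le i\le3),\qquad v,~q .
\]
Write $S=\{s_1,s_2,s_3\}$, $R=\{r_1,r_2,r_3\}$, and $\mathcal S=\{s_0,s_1,s_2,s_3,v\}$. The symbols in $\mathcal S$ are regarded as free vectors of length $k_L$, and the others are computed by the template
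\begin{equation}\label{eq:template}
\begin{gathered}
a_j=s_j-v,\qquad b_i=s_i-s_0,\qquad p_i=s_0+\X_iv,\qquad r_i=s_i+\X_iv,\\
q=s_0+\X_1s_1+\X_2s_2+\X_3s_3 .
\end{gathered}
\end{equation}
Consider the following dependencies, where $0\le j\le3$ and $\{i,l,m\}=\{1,2,3\}$:
\begin{align*}
\text{(D1)}\quad& a_j\leftarrow s_jv,\quad b_i\leftarrow s_0s_i,\quad p_i\leftarrow s_0v,\quad r_i\leftarrow s_iv,\quad q\leftarrow s_0S;\\
\text{(D2)}\quad& s_j\leftarrow a_jv,\quad v\leftarrow a_0s_0,\quad s_i\leftarrow b_is_0,\quad s_0\leftarrow p_iv,\quad s_i\leftarrow r_iv,\quad s_0\leftarrow qS;\\
\text{(D3)}\quad& a_i\leftarrow b_ia_0,\quad p_i\leftarrow qa_is_ls_m,\quad r_i\leftarrow p_ib_i,\quad q\leftarrow s_0R;\\
\text{(D4)}\quad& v\leftarrow SR .
\end{align*}
For a polymatroid $h$ whose ground set contains $\mathcal Z$, put
\[
\rho=h(q|s_0),\qquad \epsilon=h(v|SR).
\]

Let $K_L^+$ be the space of all tuples given by (\ref{eq:template}), with the matrices of Theorem \ref{thm:shift}. As in \cite{Sun}, we remove the failing component by a source encoding matrix. Let $\mathbf G$ be the $k_L\times(k_L-1)$ matrix that appends a zero to a vector. Denote by $K_L$ the subspace of $K_L^+$ on which $v$ lies in the image $V_0\oplus\cdots\oplus V_{L-2}$ of $\mathbf G$.

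\begin{lemma}\label{lem:template}
The space $K_L^+$ has dimension $5k_L$ and satisfies (D1)--(D3), with $\epsilon=1$ and $\rho=\rank(\mathbf B)$. The space $K_L$ has dimension $5k_L-1$ and satisfies (D1)--(D4).
\begin{proof}
The dimensions, (D1) and (D2) are immediate from (\ref{eq:template}). Next,
\[
a_i=b_i+a_0,\quad p_i=q-\X_ia_i-\X_ls_l-\X_ms_m,\quad r_i=p_i+b_i,\quad q=s_0+\sum\nolimits_i\X_ir_i ,
\]
where the last identity uses $\sum_i\X_i^2=\mathbf 0$. This gives (D3). When $s_0=0$, the vector $q$ ranges over the image of $\mathbf B$, so $\rho=\rank(\mathbf B)$. When $S$ and $R$ vanish, $v$ ranges over the kernel $V_{L-1}$ of $\mathbf A$. Thus $\epsilon=1$ on $K_L^+$, and (D4) holds on $K_L$.
\end{proof}
\end{lemma}

\section{A Network with Irrational Linear Capacity}
\subsection{A Family of Rank Inequalities}
For the code $K_L$, the ratio $\rho/k_L$ is at most $\tau+o(1)$. The next lemma shows that this cannot be improved, whether or not a code follows the template.

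\begin{lemma}\label{lem:main}
Let $h$ belong to a CI-closed class and satisfy (D1)--(D3). Let $k$ be a real number with $h(z)\le k$ for all $z\in\mathcal Z$, and put $\eta=5k-h(\mathcal S)$. Then, for every $L\ge2$,
\begin{equation}\label{eq:family}
F_{2L}(\rho+\eta)+(F_{2L-1}-1)(\epsilon+21\eta)\ \ge\ F_{2L-2}(k-\eta).
\end{equation}
Consequently,
\begin{equation}\label{eq:limit}
\rho\ \ge\ \tau k-(1-\tau)\epsilon-15\eta .
\end{equation}
\begin{proof}
See Appendix-\ref{app:main}.
\end{proof}
\end{lemma}

\noindent\textbf{Remark}. The lemma is easy to see for codes that follow the template. Let $\X_1,\X_2,\X_3$ be any $k\times k$ matrices with $\mathbf{BA}=\mathbf 0$. Put $E_0=\F^k$, $E_{j+1}=\sum_i\X_iE_j$, and $f_j=\dim E_j$. The matrix $\mathbf B$ maps $E_j^3$ onto $E_{j+1}$, and its kernel there contains $\mathbf AE_{j-1}$. Hence
\[
f_{j+1}\le3f_j-f_{j-1}+\dim\ker\mathbf A .
\]
If $\mathbf A$ is injective, the numbers $f_j$ can stay nonnegative only if $f_1\ge\tau f_0$. This is the argument of \cite{GS}. The proof of the lemma recovers this recurrence from the dependencies alone, with an error that does not grow with $j$. It is for this reason that the coefficient of $\eta$ in (\ref{eq:limit}) is finite.

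\subsection{The Network and Its Linear Capacity}
By (\ref{eq:limit}), a code may lower $\rho$ by giving up some of $h(\mathcal S)$. We make this unprofitable by using $16$ copies of $\mathcal Z$, while charging for $\rho$ only once.

The ground set consists of three common messages $U=\{u_1,u_2,u_3\}$ and $16$ disjoint copies of $\mathcal Z\cup\{y_1,y_2,y_3\}$. It has $3+16\cdot22=355$ elements. Each copy is subject to (D1)--(D4) and to
\[
\text{(D5)}\quad y_i\leftarrow s_iu_i,\quad u_i\leftarrow y_is_i\quad(1\le i\le3),\qquad q\leftarrow s_0y_1y_2y_3 .
\]
Denote by $\mathcal N$ the network of this dependency system.

\begin{theorem}\label{thm:capacity}
Over every field, the linear capacity of $\mathcal N$ equals
\[
\frac1{272+\tau}=\frac2{547-\sqrt5}.
\]
In particular, it is irrational, and no linear solution attains it.
\begin{proof}
We first construct solutions. Let $k=k_L$. Let $(u_1,u_2,u_3)$ range over the kernel of $\mathbf B$, let each copy of $\mathcal Z$ range independently over $K_L$, and put $y_i=s_i+u_i$ in each copy. Since $\sum_i\X_iu_i=0$, we have $q=s_0+\sum_i\X_iy_i$. So (D5) holds, and (D1)--(D4) hold by Lemma \ref{lem:template}. The resulting space has dimension $16(5k-1)+3k-\rank(\mathbf B)$. By Lemma \ref{lem:kernel} and Theorem \ref{thm:shift}, there is a $(k_L,n_L)$ linear solution with
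\begin{equation}\label{eq:nL}
n_L=272k_L+16+(F_{2L-1}-1).
\end{equation}
As $L\to\infty$, the ratio $n_L/k_L$ tends to $272+\tau$.

Conversely, consider any $(k,n)$ linear solution. Take $K$ from Lemma \ref{lem:kernel} and write $h=h_K$. For $1\le c\le16$, let $\mathcal S_c$ be the set $\mathcal S$ of the $c^{th}$ copy, and put
\[
\eta_c=5k-h(\mathcal S_c|U).
\]
Fix a copy $c$, and write $Y=\{y_1,y_2,y_3\}$. In this copy $\epsilon=0$ by (D4), and $5k-h(\mathcal S_c)\le\eta_c$. So (\ref{eq:limit}) gives $\rho\ge\tau k-15\eta_c$. Since $U\leftarrow YS$, $q\leftarrow s_0S$ and $q\leftarrow s_0Y$,
\[
h(U|s_0S)\le h(Y|s_0S)\le h(Y|s_0q)=h(Y|s_0)-h(q|s_0)\le3k-\rho .
\]
Moreover, $I(U;s_0S)\le I(U;\mathcal S_c)\le\eta_c$. Adding the two bounds, we obtain
\[
h(U)\le(3-\tau)k+16\eta_c .
\]
Averaging over $c$ yields $h(U)\le(3-\tau)k+\sum_c\eta_c$. By (D1) and (D5), the sets $U$ and $\mathcal S_c$ determine the whole $c^{th}$ copy. Therefore
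\[
355k-n\le\dim K\le h(U)+\sum\nolimits_{c=1}^{16}(5k-\eta_c)\le(83-\tau)k,
\]
that is, $n\ge(272+\tau)k$.
\end{proof}
\end{theorem}

In the language of index coding, Theorem \ref{thm:capacity} gives an instance with linear broadcast rate $272+\tau$. The diagonalization in \cite{Sun} shows why ordinary circular-shifts are not enough here.

\begin{proposition}\label{prop:circulant}
Let $L$ be odd, and consider a binary linear solution of $\mathcal N$ with $k=L$. If the matrix of the map on the bottleneck consists of $L\times L$ circulant blocks, then $n\ge273k$.
\begin{proof}
Adjoin a primitive $L^{th}$ root of unity to GF($2$). This changes no rank, so the kernel still satisfies the dependencies. As in the proof of \cite[Theorem 1]{Sun}, one Vandermonde matrix diagonalizes all the blocks, and the map becomes a direct sum of $L$ maps with $k=1$. The kernel of each summand satisfies the dependencies. By the converse part of Theorem \ref{thm:capacity}, each summand has rank at least $\lceil272+\tau\rceil=273$.
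\end{proof}
\end{proposition}

\begin{example}
For $L=4$, the block sizes are $21,8,3,1$, and (\ref{eq:nL}) gives a $(33,9004)$ linear solution. Since $273\cdot33=9009$, its rate already exceeds that of every solution covered by Proposition \ref{prop:circulant}. \hfill$\blacksquare$
\end{example}

\subsection{Discussion on Linear Rank Inequalities}
Fix any nonempty family of fields, for instance a single field or all fields. Let $\Lambda_N$ be the closure of the cone of linear polymatroids on $N$ elements over these fields. The linear rank inequalities in $N$ variables, with real coefficients, are exactly the linear inequalities valid on $\Lambda_N$. Hence finitely many of them imply all the others if and only if $\Lambda_N$ is polyhedral. It turns out that the $L^{th}$ inequality in (\ref{eq:family}) is tight for the code $K_L^+$, which leads to the next theorem.

\begin{theorem}\label{thm:cone}
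For every $N\ge19$, the cone $\Lambda_N$ is not polyhedral.
\begin{proof}
See Appendix-\ref{app:cone}.
\end{proof}
\end{theorem}

\section{An Irrational Rate for General Network Codes}
Almost entropic polymatroids do not form a CI-closed class, so Lemma \ref{lem:main} does not directly apply to nonlinear codes. We restore the missing common informations by taking three copies of every message, related in the same way as two vectors and their sum.

For $A\subseteq Q$ and $c\in\{1,2,3\}$, write $A^c=A\times\{c\}$. Call a polymatroid $g$ on $Q\times\{1,2,3\}$ \emph{three-layered} if, whenever $\{c,d,e\}=\{1,2,3\}$,
\begin{equation}\label{eq:layers}
I(Q^c;Q^d)=0,\qquad z^c\leftarrow z^dz^e\quad\text{for all }z\in Q .
\end{equation}
Its \emph{first layer} is the polymatroid $A\mapsto g(A^1)$ on $Q$. Ref. \cite{Padro} observed that such a structure, a tensor product with the uniform matroid $U_{2,3}$, yields a common information extension. We need the extension to be three-layered again, so that the step can be repeated.

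\begin{lemma}\label{lem:layers}
The first layers of three-layered almost entropic polymatroids form a CI-closed class.
\begin{proof}
See Appendix-\ref{app:layers}.
\end{proof}
\end{lemma}

Let $\mathcal D^*$ be the system on the $57$ messages $\mathcal Z\times\{1,2,3\}$ that consists of (D1)--(D4) in each layer, together with the dependencies in (\ref{eq:layers}). The network $\mathcal N^*$ is obtained from $\mathcal N(\mathcal D^*)$ as follows.
\begin{itemize}
\item Replace the bottleneck, and each edge out of its head, by $47$ parallel edges.
\item Add a message $z_0$, and a second bottleneck, a single edge, whose tail is fed by all $58$ messages.
\item Add a receiver that is given $s_0^1$ and the contents of both bottlenecks, and demands $q^1$.
\item Add a receiver that is given the $57$ original messages and the content of the second bottleneck, and demands $z_0$.
\end{itemize}
We now allow arbitrary coding functions, and independent uniform messages of different sizes. Entropy is measured in alphabet symbols. The \emph{capacity region} consists of the limits of the tuples $(H(z)/n)_z$ along sequences of codes with $n\to\infty$ and vanishing error probability.

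\begin{theorem}\label{thm:general}
The largest $\theta$ such that the capacity region of $\mathcal N^*$ contains the point $(1,\ldots,1,\theta)$, with $\theta$ the rate of $z_0$, is
\[
\theta=1-\tau=(\sqrt5-1)/2 .
\]
This point is an extreme point of the region, and it is approached by linear codes with zero error.
\begin{proof}
Let $k=k_L$ and $n=k+1$, and let each original message consist of $k$ symbols. The space
\[
K=\{(\mathbf x,\mathbf x',\mathbf x+\mathbf x'):\mathbf x,\mathbf x'\in K_L\}
\]
satisfies $\mathcal D^*$ and has dimension $10k-2$. Send on the first bottleneck a linear map with kernel $K$, which takes $47k+2\le47n$ symbols. Send on the second bottleneck the blocks of $q^1$ in $V_1,\ldots,V_{L-1}$, followed by a message $z_0$ of $m_0$ symbols. If a vector of $K$ has $s_0^1=0$, then its $q^1$ lies in the image of $\mathbf B$, and so has no component in $V_0$. Thus the receiver of $q^1$ can decode, and so can all other receivers. The rates $k/(k+1)$ and $m_0/(k+1)=F_{2L}/F_{2L+1}$ tend to $1$ and $1-\tau$.

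Conversely, take a sequence of codes for the point $(1,\ldots,1,\theta)$. Denote by $Z$ the tuple of the $57$ original messages, and by $T_1,T_2$ the contents of the two bottlenecks. Along a subsequence, the limit
\[
g(A)=\lim H(A|T_1)/n
\]
exists for all $A\subseteq\mathcal Z\times\{1,2,3\}$. Since $H(\cdot|T_1)$ is an average of entropy functions, $g$ is almost entropic. It satisfies $\mathcal D^*$ by Fano's inequality. Each message has $g$-value at most $1$, and the whole ground set has $g$-value at least $57-47=10$.

By (D1), each layer has $g$-value at most $5$, and any two layers determine the third. Hence each layer has $g$-value exactly $5$, and $g$ is three-layered. By Lemma \ref{lem:layers}, we may apply Lemma \ref{lem:main} to its first layer with $k=1$ and $\eta=\epsilon=0$. This gives $g(q^1|s_0^1)\ge\tau$.

On the other hand, $T_1$ is a function of $Z$. Fano's inequality at the two added receivers gives
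\begin{align*}
H(q^1|s_0^1T_1)&\le I(q^1;T_2|s_0^1T_1)+o(n)\\
&\le H(T_2)-H(T_2|Z)+o(n)\le n-H(z_0)+o(n).
\end{align*}
Therefore $\tau\le1-\theta$.

Finally, each original message leaves its source on a single edge, so its rate is at most $1$. The points at which these $57$ rates equal $1$ thus form a face of the region. This face is a segment, and $(1,\ldots,1,1-\tau)$ is one of its endpoints.
\end{proof}
\end{theorem}

\section{Summary and Concluding Remarks}
We constructed shift matrices with blocks of unequal sizes, and found a network on which the resulting codes are asymptotically optimal among all linear codes. Its linear capacity is irrational over every field. The rank inequalities that prove optimality also show that the cone of linear polymatroids on $19$ or more elements is not polyhedral. For arbitrary codes, we obtained a capacity region with an irrational extreme point.

Two questions remain. The first is whether the coding capacity with one common rate can be irrational. The proof of Theorem \ref{thm:capacity} needs (\ref{eq:limit}) for $\eta>0$, whereas our argument for nonlinear codes needs exactly independent layers and so covers only $\eta=0$. The second is to find the least $N$ for which $\Lambda_N$ is not polyhedral. By \cite{DFZ09} and Theorem \ref{thm:cone}, it lies between $6$ and $19$.

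\appendix
\subsection{Proof of Lemma \ref{lem:main}}\label{app:main}
For disjoint $A,B\subseteq\mathcal S$, we have
\begin{equation}\label{eq:indep}
h(A|B)\ge h(\mathcal S)-h(\mathcal S\setminus A)\ge|A|k-\eta .
\end{equation}
By (D2), $h(a_i)\ge h(s_i|v)$, $h(p_i)\ge h(s_0|v)$, $h(r_i)\ge h(s_i|v)$ and $h(q|S)\ge h(s_0|S)$. Hence
\begin{equation}\label{eq:full}
h(a_i),~h(p_i),~h(r_i),~h(q|S)\ \ge\ k-\eta .
\end{equation}
Also by (D2), $s_0a_0$ determines $s_0v$, and $vs_0R$ determines $\mathcal S$. So (\ref{eq:indep}) gives
\begin{equation}\label{eq:small}
I(s_0;a_0)\le\eta,\qquad I(v;s_0R)\le\eta .
\end{equation}

\emph{Step 1: new elements.} Put $\gamma_0=\emptyset$. For $j=0,\ldots,L-1$ in turn, extend $h$ within its class by
\begin{itemize}
\item a common information $\sigma_{j,i}$ of $s_i$ and $\gamma_jb_i$, for $i=1,2,3$;
\item a common information $\nu_j$ of $v$ and $\gamma_ja_0$;
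\item a common information $\gamma_{j+1}$ of $s_0$ and $q\Sigma_j$, where $\Sigma_j=\sigma_{j,1}\sigma_{j,2}\sigma_{j,3}$.
\end{itemize}
Write $f_j=h(s_0|\gamma_j)$, and note that $\gamma_j\leftarrow s_0$. By (\ref{eq:ci}) and $s_i\leftarrow b_is_0$,
\begin{equation}\label{eq:sigma}
h(s_i|\sigma_{j,i})=h(s_i|\gamma_jb_i)\le f_j .
\end{equation}
By (\ref{eq:ci}), $s_0\leftarrow a_0v$ and (\ref{eq:small}),
\begin{equation}\label{eq:nu}
h(v|\nu_j)=h(v|\gamma_ja_0)\ge h(s_0|\gamma_ja_0)\ge f_j-I(s_0;a_0)\ge f_j-\eta .
\end{equation}
Since $\gamma_j\leftarrow a_0v$, we have $h(\nu_j)=I(v;\gamma_ja_0)=h(\gamma_ja_0)-h(a_0|v)$. As $\nu_j\leftarrow v$, it follows that
\[
h(\nu_ja_0)\ge h(\nu_j)+h(a_0|v)=h(\gamma_ja_0)=h(\gamma_j\nu_ja_0),
\]
and so
\begin{equation}\label{eq:back}
\gamma_j\leftarrow\nu_ja_0 .
\end{equation}

\emph{Step 2: three eliminations.} If $A\nu_j\leftarrow C$, then for every set $B$ and element $w$,
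\begin{equation}\label{eq:elim}
h(A|w\nu_j)=h(A|wB\nu_j)+I(A;B|w\nu_j)\le h(A|B\nu_j)+I(B;C|w).
\end{equation}
For $\{i,l,m\}=\{1,2,3\}$, we use the following three choices.
\[
\begin{array}{c|cccc}
 &A&B&C&w\\ \hline
\text{(i)}&\sigma_{j,i}&b_ia_0&s_iv&a_i\\
\text{(ii)}&\gamma_{j+1}&qa_is_ls_m&s_0v&p_i\\
\text{(iii)}&\sigma_{j+1,i}&p_ib_i&s_iv&r_i
\end{array}
\]
In every row, $A\nu_j\leftarrow C$ by construction, $w\leftarrow C$ by (D1), and $w\leftarrow B$ by (D3). By (D2), the set $BC$ determines $|B|+1$ elements of $\mathcal S$: these are $s_0,s_i,v$ in (i) and (iii), and all five in (ii). Thus, by (\ref{eq:indep}) and (\ref{eq:full}),
\begin{align*}
I(B;C|w)&=h(B)+h(C)-h(BC)-h(w)\\
&\le|B|k+2k-\big((|B|+1)k-\eta\big)-(k-\eta)=2\eta .
\end{align*}

In (i), $h(A|B\nu_j)=0$ by $\sigma_{j,i}\leftarrow\gamma_jb_i$ and (\ref{eq:back}). So (\ref{eq:elim}) gives $h(\sigma_{j,i}|a_i\nu_j)\le2\eta$.

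In (ii), $\gamma_{j+1}\leftarrow q\sigma_{j,i}s_ls_m$, so $h(A|B\nu_j)\le2\eta$ by (i). Hence $h(\gamma_{j+1}|p_i\nu_j)\le4\eta$.

In (iii), $\sigma_{j+1,i}\leftarrow\gamma_{j+1}b_i$, so $h(A|B\nu_j)\le4\eta$ by (ii). Hence $h(\sigma_{j+1,i}|r_i\nu_j)\le6\eta$.

Summing over $i$ and shifting the index, we get
\begin{equation}\label{eq:key}
h(\Sigma_j|R\nu_{j-1})\le18\eta\qquad(1\le j\le L-1).
\end{equation}

\emph{Step 3: the recurrence.} Let $1\le j\le L-1$. Since $\Sigma_j\leftarrow S$, (\ref{eq:full}) gives $h(q|\Sigma_j)\ge k-\eta$. By (\ref{eq:ci}), $q\leftarrow s_0S$ and (\ref{eq:sigma}),
\begin{align}
f_{j+1}=h(s_0|q\Sigma_j)&=h(s_0qS|\Sigma_j)-h(S|s_0q\Sigma_j)-h(q|\Sigma_j)\notag\\
&\le(k+3f_j)-h(S|s_0q\Sigma_j)-(k-\eta).\label{eq:upper}
\end{align}
The middle term satisfies
\begin{align*}
h(S|s_0q\Sigma_j)&\ge h(S|s_0R\nu_{j-1})-18\eta
&&\text{by $q\leftarrow s_0R$ and (\ref{eq:key})}\\
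&\ge h(v|s_0R\nu_{j-1})-\epsilon-18\eta
&&\text{as $\epsilon=h(v|SR)$}\\
&\ge h(v|\nu_{j-1})-I(v;s_0R)-\epsilon-18\eta
&&\text{as $\nu_{j-1}\leftarrow v$}\\
&\ge f_{j-1}-\epsilon-20\eta
&&\text{by (\ref{eq:small}) and (\ref{eq:nu}).}
\end{align*}
Substituting into (\ref{eq:upper}), we obtain
\begin{equation}\label{eq:rec}
f_{j+1}-3f_j+f_{j-1}\le\epsilon+21\eta .
\end{equation}

\emph{Step 4: summation.} Multiply (\ref{eq:rec}) by $F_{2(L-j)}$ and sum over $1\le j\le L-1$. By (\ref{eq:fib}), the left side telescopes, and
\[
F_{2L-2}f_0-F_{2L}f_1+f_L\le(F_{2L-1}-1)(\epsilon+21\eta).
\]
Here $f_L\ge0$ and $f_0=h(s_0)\ge k-\eta$. In addition, by (\ref{eq:full}),
\[
f_1\le h(s_0|q)=\rho+h(s_0)-h(q)\le\rho+\eta .
\]
This proves (\ref{eq:family}). Dividing by $F_{2L}$ and letting $L\to\infty$ gives
\[
\rho\ge\tau k-(1-\tau)\epsilon-(22-20\tau)\eta .
\]
As $\eta\ge0$ and $22-20\tau<15$, (\ref{eq:limit}) follows.

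\subsection{Proof of Theorem \ref{thm:cone}}\label{app:cone}
The cone $\Lambda_{19}$ is the closure of a coordinate projection of $\Lambda_N$. So it suffices to treat $N=19$, with ground set $\mathcal Z$. Suppose that $\Lambda_{19}$ is polyhedral. Then the set of all $h\in\Lambda_{19}$ that satisfy (D1)--(D3), $h(z)\le1$ for all $z$, and $h(\mathcal S)=5$ is a polytope. Its image $\Pi$ under $h\mapsto(\epsilon,\rho)$ is a convex polygon.

We first show that every point of $\Pi$ satisfies
\begin{equation}\label{eq:line}
(F_{2L-1}-1)\epsilon+F_{2L}\rho\ge F_{2L-2}\qquad(L\ge2).
\end{equation}
Write $h$ as a limit of linear polymatroids $h_t$, which may satisfy the dependencies only approximately. In each subspace arrangement occurring in $h_t$, and for each $z\leftarrow J$ in (D1)--(D3), choose a complement of $W_z\cap\sum_{z'\in J}W_{z'}$ in $W_z$. Pass to the quotient by the sum of these complements. The resulting linear polymatroid $h_t'$ satisfies (D1)--(D3) exactly. Each of its values differs from that of $h_t$ by at most $\sum_{z\leftarrow J}h_t(z|J)$, which tends to $0$. Apply Lemma \ref{lem:main} to $h_t'$ with $k=\max_zh_t'(z)$. Then $k\to1$ and $\eta\to0$, and (\ref{eq:line}) follows in the limit.

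By Lemma \ref{lem:template}, the polymatroid of $K_L^+$ divided by $k_L$ gives the point
\[
P_L=\big(1/k_L,\ \rank(\mathbf B)/k_L\big)\in\Pi .
\]
Cassini's identity gives $F_{2L}F_{2L-1}-F_{2L-2}F_{2L+1}=F_{2L-1}F_{2L-3}-F_{2L-2}^2=1$. Together with $F_{2L}=F_{2L-1}+F_{2L-2}$, this yields
\[
(F_{2L-1}-1)+F_{2L}(F_{2L-1}-1)=F_{2L-2}\,k_L .
\]
Since $\rank(\mathbf B)\le F_{2L-1}-1$, the $L^{th}$ inequality in (\ref{eq:line}) holds with equality at $P_L$. Its boundary line $\ell_L$ therefore supports $\Pi$ at $P_L$.

The points $P_L$ are distinct. The lines $\ell_L$ are distinct too, because their intercepts $F_{2L-2}/F_{2L}$ increase strictly. All but finitely many $P_L$ are not vertices of $\Pi$, and for each such $L$ the line $\ell_L$ contains an edge of $\Pi$. Hence $\Pi$ has infinitely many edges, a contradiction.

\subsection{Proof of Lemma \ref{lem:layers}}\label{app:layers}
We use the following form of the Ahlswede--K\"orner lemma \cite{AK} (see also \cite{MMRV}, \cite{Kaced}). \emph{For an almost entropic $g$ and subsets $P,P',C$ of its ground set, $g$ has an almost entropic extension by one element $w$ such that}
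\begin{equation}\label{eq:AK}
g(w)\le I(PP';C),\qquad g(P|w)\le g(P|C),\qquad g(P'|w)\le g(P'|C).
\end{equation}
For an entropy function, this is the covering lemma of source coding. One takes many independent repetitions, and lets $w$ be the index of a $C$-sequence jointly typical with the $PP'$-sequence, in a codebook of rate slightly above $I(PP';C)$. Normalizing and passing to limits gives the statement. Its use for extracting common information is due to \cite{MMRV}.

Let $g$ be three-layered and almost entropic, with first layer $h$ on $Q$. For $A\subseteq Q$ and $c\ne d$, (\ref{eq:layers}) gives $g(A^c)+g(A^d)=g(A^1A^2A^3)$. Hence $g(A^c)=h(A)$ for all $c$.

Fix $A,B\subseteq Q$, and write $\alpha=h(A)$, $\beta=h(B)$, $\mu=h(AB)$ and $\iota=\alpha+\beta-\mu$. Put $C=A^2B^3$. By (\ref{eq:layers}),
\begin{align*}
g(C)&=\alpha+\beta, & g(A^1C)&=g(A^2A^3B^3)=\alpha+\mu,\\
g(A^1B^1C)&=2\mu, & g(B^1C)&=g(A^2B^2B^3)=\beta+\mu .
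\end{align*}
It follows that $I(A^1;C)=I(B^1;C)=I(A^1B^1;C)=\iota$. Apply (\ref{eq:AK}) with $P=A^1$ and $P'=B^1$, and call the new element $w^1$. Then
\[
\iota=I(A^1;C)\le I(A^1;w^1)\le g(w^1)\le\iota .
\]
So $g(w^1)=\iota$ and $w^1\leftarrow A^1$, and likewise $w^1\leftarrow B^1$. Thus $w^1$ is a common information of $A^1$ and $B^1$. Repeating the argument with the layers permuted, we adjoin common informations $w^2$ of $A^2,B^2$ and $w^3$ of $A^3,B^3$.

It remains to verify (\ref{eq:layers}) for the ground set $Q\cup\{w\}$. As $w^c\leftarrow Q^c$, the enlarged layers are still pairwise independent. Let $\{c,d,e\}=\{1,2,3\}$. The pair $w^dw^e$ is determined by each of $A^dA^e$ and $B^dB^e$, and
\[
g(w^dw^e)=2\iota=I(A^dA^e;B^dB^e).
\]
Therefore $I(A^dA^e;B^dB^e|w^dw^e)=0$. The element $w^c$ is also determined by each of $A^dA^e$ and $B^dB^e$, so
\[
g(w^c|w^dw^e)\le I(A^dA^e;B^dB^e|w^dw^e)=0 .
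\]
Hence the extension is three-layered and almost entropic, and its first layer extends $h$ by a common information of $A$ and $B$.

\subsection{List of Notation}
\begin{longtable}{ll}
$k$, $n$: & the numbers of symbols in a message and on an edge.\\
$\tau$: & the number $(3-\sqrt5)/2$.\\
$F_j$: & the $j^{th}$ Fibonacci number.\\
$L$, $m_j$, $k_L$: & the number of blocks, the size of the $j^{th}$ block, and the total size.\\
$\X_i$: & the block circular-shift matrices in (\ref{eq:shift}).\\
$\mathbf A$, $\mathbf B$: & the vertical and the horizontal juxtaposition of $\X_1,\X_2,\X_3$.\\
$\mathbf G$: & the source encoding matrix applied to $v$.\\
$A\leftarrow B$: & the dependency $h(A|B)=0$.\\
$h_K$: & the polymatroid of a subspace $K$.\\
$\mathcal Z$, $\mathcal S$: & the $19$ symbols of the template, and its $5$ free symbols.\\
$S$, $R$: & the sets $\{s_1,s_2,s_3\}$ and $\{r_1,r_2,r_3\}$.\\
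$K_L^+$, $K_L$: & the code spaces before and after source encoding.\\
$\rho$, $\epsilon$, $\eta$: & the quantities $h(q|s_0)$, $h(v|SR)$ and $5k-h(\mathcal S)$.\\
$\Lambda_N$: & the closed cone of linear polymatroids on $N$ elements.\\
$\mathcal N$, $\mathcal N^*$: & the networks of Theorems \ref{thm:capacity} and \ref{thm:general}.
\end{longtable}

\end{document}
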